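# Sparse Identity and Closeness Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing the equality of two discrete distributions $p$ and $q$ against the alternative that they differ in at most $s$ coordinates. For known $q$, we determine the local minimax $L_1$ detection radius at every sample size and sparsity level. For unknown $q$, observed through a second and possibly much larger sample, we determine the radius as a function of the profile of $q$, and attain it with a test that does not know the profile. Both results are non-asymptotic and tight up to constants, apart from a parametric term when one atom of $q$ dominates. The two-sample problem has infinitely many phase transitions, governed by collisions of arbitrarily high order. Finally, we find the two-sample detection boundary in Hellinger distance over all baselines, with its sharp constant. It is the low-counts Higher Criticism curve of Donoho and Kipnis, whose optimality they left open.

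## 1. Introduction

The difficulty of testing a discrete distribution depends strongly on its shape. Paninski [16] found the detection radius for the uniform null. Valiant and Valiant [17] found it for an arbitrary null (see also [3, 8]). For two unknown distributions the worst case is understood [4, 6, 7, 10], and the local problem, raised in [2], was solved up to logarithmic factors by Lam-Weil, Carpentier and Sriperumbudur [13]. These results allow the alternative to change every coordinate.

In applications such as the comparison of word frequencies, only a few coordinates change. Bhattacharya and Mukherjee [5] obtained the phase diagram for sparse departures from the uniform distribution, and left the two-sample problem for future work. Donoho and Kipnis [11] computed the phase transition of Higher Criticism (HC) for two tables of counts, and noted that no matching lower bound is known for low counts. Real frequency tables are far from uniform, and the baseline is rarely known. In this paper we drop both assumptions.

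Let $\mathcal P([d])$ be the set of probability vectors on $[d]$. For $2\le s\le d$ and $\varepsilon>0$, put
$$\mathcal P(q,s,\varepsilon)=\{p\in\mathcal P([d]):\ \|p-q\|_0\le s,\ \|p-q\|_1\ge\varepsilon\}.$$
We observe independent counts $X_j\sim\mathrm{Pois}(np_j)$ and $Y_j\sim\mathrm{Pois}(mq_j)$, where $0<n\le m$. Fixed sample sizes are discussed in Section 3.

In *identity testing*, $q$ is known and only $X$ is used. The minimax risk is
$$\mathcal R_n(q,s,\varepsilon)=\inf_T\Big\{\mathbb P_q(T=1)+\sup_{p\in\mathcal P(q,s,\varepsilon)}\mathbb P_p(T=0)\Big\}.$$
In *closeness testing*, the null consists of all equal pairs. Under the alternative, the second distribution is an unknown relabeling $q^\tau$ of $q$:
$$\mathcal R_{n,m}(q,s,\varepsilon)=\inf_T\Big\{\sup_p\mathbb P_{p,p}(T=1)+\sup_\tau\sup_{p\in\mathcal P(q^\tau,s,\varepsilon)}\mathbb P_{p,q^\tau}(T=0)\Big\}.$$
The benchmark therefore knows the *profile* of $q$, that is, its entries without their labels. A supremum over the empty set is $0$. Our results are the following.

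1. The identity testing radius is the solution $\varepsilon_1$ of one explicit inequality (Theorem 1).
2. The closeness testing radius is $\max\{\varepsilon_1,\varepsilon_2\}$, where $\varepsilon_2$ is the mass that can be hidden among symbols with similar counts in the second sample. One test attains this radius for all $q$ at once (Theorem 2). The term $\varepsilon_2$ produces infinitely many phases (Corollary 1).
3. For $m=n$ and Hellinger separation, there is a sharp detection boundary over all baselines. It depends on $d$ only through $\min\{n,d\}$ (Theorem 3).

The results are stated in Section 2, their proofs are outlined in Section 3, and the details are in Section 4 and the Appendix.

## 2. Main Results

### 2.1 Asymptotic Notations

We write $a\lesssim b$ or $a=O(b)$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Subscripts indicate what the constant may depend on. A sequence of tests is *asymptotically powerful* if its risk tends to $0$, and *asymptotically powerless* if the limit inferior of its risk is at least $1$. Throughout,
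$$\mu_j=nq_j,\qquad \nu_j=mq_j,$$
and in all formulas the symbols are indexed so that $q_1\ge q_2\ge\dots\ge q_d$.

### 2.2 Statements of the Results

Define the nonincreasing function
$$Q(\varepsilon)=\sum_{j:\,q_j\ge\varepsilon/s}\min\left\{\frac{q_j}{\varepsilon},\ \Big(\frac{q_j}{n\varepsilon^2}\Big)^{2/3},\ \Big(\frac{sq_j}{n\varepsilon^2}\Big)^{2}\exp\Big(-\frac{n\varepsilon^2}{s^2q_j}\Big)\right\},$$
and let $\varepsilon_1=\varepsilon_1(q,n,s)=\inf\{\varepsilon>0:Q(\varepsilon)\le1\}$. One of our lower bounds uses the condition
$$q_1\le2q_2\quad\text{or}\quad n\varepsilon_1^2\ge32q_1.\tag{A}$$

**Theorem 1** (Identity testing). *For each $\eta\in(0,1)$ there is $C=C(\eta)$ such that the following hold for all $d,q,n,s$.*

*(a) If $\varepsilon\ge C\varepsilon_1$, then $\mathcal R_n(q,s,\varepsilon)\le\eta$.*

*(b) If (A) holds and $\varepsilon\le\varepsilon_1/C$, then $\mathcal R_n(q,s,\varepsilon)\ge1-\eta$.*

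If (A) fails, then $\varepsilon_1<6\sqrt{q_1/n}$. So for every $q$ the two bounds agree up to constants and this parametric term. Some condition is needed: for a point mass, $\varepsilon_1\asymp n^{-1/2}$ while the true radius is of order $1/n$.

**Remark 1** (Earlier one-sample results). For uniform $q$,
$$\varepsilon_1\asymp\min\Big\{\frac sd,\ s\sqrt{\frac{\log(1+\sqrt d/s)}{nd}}\Big\}.$$
This gives the dense, sparse and impossibility regimes of [5] up to constants. The first two entries in $Q$ are those behind the truncated $\ell_{2/3}$ rate of [17]. The closest earlier result with both sparsity and heterogeneity is that of Chhor, Mukherjee and Sen [9]. It concerns the Gaussian sequence model, which has no simplex constraint. Poisson counts are treated in [1] for sparse mixtures and in [12] for separation in sup norm.

For the two-sample problem, define
$$\Psi_k=\sum_{i=1}^d\mu_i^2\,e^{-\nu_i}\frac{\nu_i^k}{k!},\qquad W_j=\sum_{k\ge0}\frac{\nu_j^k}{k!\,\sqrt{1+\Psi_k}},$$
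$$\varepsilon_2(q,n,m,s)=\frac1n\max\Big\{\sum_j\gamma_j:\ \|\gamma\|_0\le s,\ \ 0\le\gamma_j\le\mu_j,\ \ \sum_jW_j\gamma_j^2\le1\Big\}.$$
Here $\Psi_k$ measures the null variance of the number of collisions in $X$ among the symbols with $Y_i=k$.

**Theorem 2** (Closeness testing). *For each $\eta\in(0,1)$ there is $C=C(\eta)$ such that the following hold for all $d$, $s$ and $n\le m$.*

*(a) For each $\varepsilon>0$ there is a test, depending only on $(n,m,s,\varepsilon,\eta)$ and using samples of sizes $(Cn,Cm)$, with these properties. Its Type I error is at most $\eta/2$ whenever $p=q$. Its Type II error is at most $\eta/2$ for every $q$ with $\max\{\varepsilon_1,\varepsilon_2\}<\varepsilon$ and every $p\in\mathcal P(q,s,C\varepsilon)$.*

*(b) We have $\mathcal R_{n/C,\,m/C}(q,s,\varepsilon)\ge1-\eta$ if $\varepsilon\le\varepsilon_2/C$. The same holds if (A) is satisfied and $\varepsilon\le\varepsilon_1/C$.*

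Thus knowledge of the exact profile is worth at most constant factors in the sample sizes and in the separation.

**Remark 2** (The worst case does not depend on $d$). A minimum is at most a weighted geometric mean, so the last two entries of $Q$ give $Q(\varepsilon)\le\sqrt s/(n\varepsilon^2)$. Also $W_j\ge(1+\Psi_0)^{-1/2}$ and $\Psi_0\le n^2/m$. Hence
$$n\gtrsim_\eta\max\{\sqrt s,\ s/\sqrt m\}/\varepsilon^2$$
suffices for every $q$ and every $d$. This is the rate for unrestricted closeness testing on an alphabet of size $s$ [6, 10].

The rate of [13], for $s=d$ and $m=n$, involves only the analogue of $\Psi_0$. Under sparsity, each $\Psi_k$ is decisive for some profile.

**Corollary 1** (Infinitely many phases). *Fix $\alpha,a\in(\frac12,1)$ and $\eta<\frac12$. Put $s=\lfloor d^{1-\alpha}\rfloor$ and $\zeta=(s/d)^a$. Let $q$ give mass $\zeta/s$ to each of $s$ symbols and spread the rest evenly over the others. There is $c>0$ such that, at separation $c\zeta$ and as $d\to\infty$, the sample size needed for risk $\eta$ is of order $\sqrt s/\zeta$ in identity testing, and of order*
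$$n_*=\min_{\ell\in\{2,3,\dots\}}\max\Big\{\frac{s^{1-1/\ell}}{\zeta},\ \frac{(s^2/d)^{1-1/\ell}}{\zeta^2}\Big\}$$
*in closeness testing with $m=n$. The constants depend only on $a$ and $\eta$.*

The minimum is attained at an integer adjacent to $1/(1-a)$, and it corresponds to a test that counts $\ell$-fold collisions. For $a=1-1/\ell$ we get $n_*=s^a/\zeta$, which is polynomially larger than the one-sample cost.

We now turn to sharp constants. By Remark 2, the worst case in $L_1$ has no sparse regime, so we use the Hellinger calibration of [11]. Let $m=n$, $N=\min\{n,d\}\to\infty$, and $s=\lfloor N^{1-\alpha}\rfloor$ with $\alpha\in(\frac12,1)$. With both distributions arbitrary, we test
$$H_0:p=q\qquad\text{versus}\qquad H_1:\ \|p-q\|_0\le s,\quad \|\sqrt p-\sqrt q\|_2^2\ge\frac{r\,s\log N}{2n}.\tag{1}$$
The risk is the sum of the two worst-case errors. Define
$$\rho(\alpha)=\max_{0<\theta\le1/2}\frac{2(\alpha-1+\theta)}{2^\theta-1}.$$

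**Theorem 3** (Sharp two-sample boundary). *Consider problem (1) with $r>0$ fixed.*

*(a) If $r>\rho(\alpha)$, an HC-type test that depends on neither $\alpha$ nor $r$ is asymptotically powerful.*

*(b) If $r<\rho(\alpha)$, all tests are asymptotically powerless.*

**Remark 3** (The question of Donoho and Kipnis). For $\alpha\le\frac12+\frac{\sqrt2-1}{\sqrt2\log2}$ we have $\rho(\alpha)=2(1+\sqrt2)(\alpha-\frac12)$. For larger $\alpha$, it is the root $r<2/\log 2$ of
$$\alpha=\frac{1+\log(r\log2)}{\log2}-\frac r2.$$
This is the low-counts phase transition of HC in [11]. Part (b) shows that no test improves on it when the baseline is unrestricted. Part (a) shows that no baseline is harder, including those between the two count regimes of [11]. The minimax reading matters, because our least favorable baseline has a vanishing fraction of symbols with mean counts of order $\log N$. If all baseline means were known to be $o(\log N)$, one large count would reveal the alternative, as in [1].

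## 3. Proof Outline

The Poisson model is no restriction. A sample of Poisson size and a sample of fixed size can each be extracted from a constant multiple of the other, except with small probability. For large samples the multiple can be taken to be $1+o(1)$. So all three theorems also hold for fixed sample sizes, with different values of $C$.

**Upper bounds in Theorems 1 and 2.** Part of the second sample gives each symbol a label $L_j$, and we use weighted quadratic statistics whose weights depend on the labels. Weighting by an independent sample is an idea from [10, 13]. Our first statistic imitates the optimal one-sample weights. It adds symbols in decreasing order of label until its estimated variance exhausts a budget. It can stop too early only at a label dominated by much lighter symbols. In that case a second family of statistics, one for each label $k$, takes over and attains $\varepsilon_2$.

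**Lower bounds in Theorems 1 and 2.** For $\varepsilon_1$ we apply the second moment method to a block version of the paired prior of [16]. For $\varepsilon_2$ we perturb one pair of symbols at a time. Each step changes one or two points of the unlabeled table $\{(X_j,Y_j)\}$, and the randomness of the other points smooths out the change. Hiding a signal among other symbols goes back to [4, 7, 18]. The smoothing step is a form of the Mineka coupling [15].

**Theorem 3.** The same smoothing argument is accurate enough to give the sharp constant. For the upper bound we show that, at a given Hellinger distance, a baseline mean of zero is the hardest.

## 4. Proofs of the Main Results

### 4.1 Upper Bounds for Theorems 1 and 2

Let $\delta$ be a small absolute multiple of $\eta$. We choose constants $K\ge e^{36}$, then $A$, then $C$, each sufficiently large in terms of $\delta$ and the earlier ones.

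#### 4.1.1 The test

By thinning, the samples contain independent Poisson vectors $X^1,X^2,X^3$ with means $np_j$, vectors $Y^1,\dots,Y^5$ with means $\mu_j$, and a vector $L$ with means $K\nu_j$. Put
$$U_j=(X_j^1-Y_j^1)(X_j^2-Y_j^2),\quad D_j=Y_j^3-X_j^3,\quad Z_j=Y_j^4Y_j^5,\quad\Delta_j=n(p_j-q_j).$$
For weights $w\in[0,1]^d$, let
$$T=\sum_j w_jU_j,\quad S=\sum_j w_j\Delta_j^2,\quad V=\sum_j w_j^2\mu_j^2,\quad\hat V=\sum_j w_j^2Z_j.$$

**Lemma 1.** *For fixed weights the following hold.*

*(i) If $p=q$, then $\mathbb ET=0$ and $\operatorname{Var}T=4V$.*

*(ii) If $S\ge t(1+\sqrt V)$ with $t\ge1$, then $\mathbb P(T\le S/2)\le64/\sqrt t$.*

*(iii) $\mathbb E\hat V=V$ and $\mathbb P(\hat V<V/2)\le12/\sqrt V$.*

*Proof.* We have $\mathbb EU_j=\Delta_j^2$ and $\operatorname{Var}U_j=2\Delta_j^2v_j+v_j^2$, where $v_j=np_j+\mu_j\le2\mu_j+|\Delta_j|$. This gives (i), and in general
$$\operatorname{Var}T\le8V+4S\sqrt V+2S^{3/2}+2S.$$
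Similarly, $\operatorname{Var}Z_j=2\mu_j^3+\mu_j^2$ gives $\operatorname{Var}\hat V\le2V^{3/2}+V$. Chebyshev's inequality yields (ii) and (iii). ∎

We apply parts (i) and (ii) conditionally on $(L,D,Z)$, and part (iii) conditionally on $(L,D)$. Set
$$R=n\varepsilon,\quad\sigma=\min\{s,R^2\},\quad\gamma=R/\sigma,\quad\beta=R^2/\sigma=\sigma\gamma^2\ge1,$$
$$\omega(x)=\min\{1,(u/x)^{2/3}\}\quad\text{with}\quad u=R^2/\sigma^{3/2}.$$
Let $\hat\mu_j=nL_j/(Km)$, and define
$$F_j=\mathbf 1\{\hat\mu_j>9\gamma^2\text{ or }D_j\ge3\gamma\},\qquad k_0=\Big\lceil\tfrac K2\max\{1,Km\gamma/n\}\Big\rceil.$$
We reject if any of the following tests rejects.

- **Weighted test.** For $k\ge k_0$, let $w_j^{(k)}=\omega(\hat\mu_j)F_j\mathbf 1\{L_j\ge k\}$. Let $\hat k$ be the least $k\ge k_0$ with $\hat V(w^{(k)})\le A\beta^2/2$. Reject if $T(w^{(\hat k)})>A\beta$.
- **Collision test of order $k\ge0$.** Take $w_j=\mathbf 1\{L_j=k\}$ and $t_k=2^k/\delta$. Reject if $T>t_k(t_k+\sqrt{\hat V})$.

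#### 4.1.2 Type I error

For all $p$ and $q$,
$$\mathbb P\big(V(w^{(\hat k)})>A\beta^2\big)\le12/\sqrt A.\tag{2}$$
To see this, condition on $(L,D)$ and let $k'$ be the largest $k\ge k_0$ with $V(w^{(k)})>A\beta^2$, if there is one. By Lemma 1(iii), $\hat V(w^{(k')})>A\beta^2/2$ outside an event of probability $12/\sqrt A$. Since $\hat V(w^{(k)})$ is nonincreasing in $k$, this forces $\hat k>k'$.

Under the null, (2) and Lemma 1(i) bound the level of the weighted test by $12/\sqrt A+4/A$.

Next consider the collision test of order $k$. If $V\le t_k^2$, its conditional level is at most $4/t_k^2$. Otherwise it is at most $12/t_k+8/t_k^2$. Summing over $k$, the total Type I error is $O(\delta)$.

#### 4.1.3 Type II error

Suppose that $Q(\varepsilon)\le1$, $n\varepsilon_2\le R$ and $p\in\mathcal P(q,s,C\varepsilon)$. Let $\mathcal S$ be the support of $p-q$, and let $g_j=n(q_j-p_j)_+$. Since $p$ and $q$ both sum to one,
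$$0\le g_j\le\mu_j,\qquad\sum_{j\in\mathcal S}g_j\ge CR/2.$$
Let $I=\{j:\mu_j\ge\gamma\}$ and $O=[d]\setminus I$.

**Lemma 2.** *We have*
$$\sum_{j\in I}\mu_j^2\omega(\mu_j)^2e^{-\gamma^2/\mu_j}\le e\beta^2,\qquad\sum_{j\in\mathcal S\cap I}\frac1{\omega(\mu_j)}\le4\sigma,\qquad\sum_{j\in\mathcal S\cap O}\mu_j\le4R.$$
*In particular, $|\mathcal S\cap I|\le4\sigma$.*

*Proof.* Put $x_j=\mu_j/R^2$. The $j$-th term of $Q(\varepsilon)$ is
$$Q_j=\min\{\mu_j/R,\ x_j^{2/3},\ (sx_j)^2e^{-R^2/(s^2\mu_j)}\}.$$
Moreover,
$$\mu_j^2\omega(\mu_j)^2=\beta^2\min\{(\sigma x_j)^2,x_j^{2/3}\},\qquad1/\omega(\mu_j)=\max\{1,\sigma x_j^{2/3}\}.$$

Suppose $s\le R^2$, so that $\gamma=R/s\ge1/R$. On $I$ we have $\mu_j/R\ge x_j^{2/3}$, which gives the first bound. If $sx_j^{2/3}\ge1$, then $(sx_j)^2\ge x_j^{2/3}$ and $\gamma^2/\mu_j\le1$, so $Q_j\ge x_j^{2/3}/e$. The second sum is therefore at most $s+es$. The third is at most $s\gamma=R$.

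Suppose $s>R^2$, so that $\gamma=1/R$ and $\beta=1$. If $\mu_j\ge R/s$, the exponent in $Q_j$ is at least $-1$, and $(sx_j)^2\ge\mu_j/R$. Hence $Q_j\ge e^{-1}\min\{\mu_j/R,x_j^{2/3}\}$. It follows that
$$\sum_{j\in I}x_j^{2/3}\le e,\qquad\sum_{j:\,R/s\le\mu_j<1/R}\mu_j\le eR.$$
Since $\sigma x_j^{2/3}\ge1$ on $I$, the first two bounds follow. The symbols of $\mathcal S$ with $\mu_j<R/s$ add at most $R$ to the third sum. ∎

Write
$$\omega_k=\omega\Big(\frac{nk}{Km}\Big),\qquad\Gamma_k=\sum_{i\in O}\mu_i^2\,\mathbb P(L_i=k),\qquad\Psi_k'=\sum_{i=1}^d\mu_i^2\,\mathbb P(L_i=k).$$
Let $k_*$ be the least $k\ge k_0$ with $\omega_k^2\Gamma_k\le\beta^2$. For $k\ge1$ we have $\omega_k^2\le\omega(\mu_j)^2(1+(K\nu_j/k)^2)$, and hence
$$\omega_k^2\,\mathbb P(L_j=k)\le\omega(\mu_j)^2\big[\mathbb P(L_j=k)+6\,\mathbb P(L_j=k+2)\big].\tag{3}$$

**Lemma 3.** *$\mathbb P(\hat k>k_*)=O(1/A)$.*

*Proof.* By Markov's inequality, it suffices to show that $\mathbb EV(w^{(k_*)})\lesssim\beta^2$. We split the symbols into four groups.

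- *Symbols in $O$.* Here $K\nu_i\le k_0/2$, so $\mathbb P(L_i=k)$ at least halves at each step beyond $k_0$. The contribution is at most $2\omega_{k_*}^2\Gamma_{k_*}\le2\beta^2$.
- *Symbols in $I$ with $\mu_j\ge\gamma^2$.* By (3), each contributes at most $7\mu_j^2\omega(\mu_j)^2$. The total is $O(\beta^2)$ by Lemma 2.
- *Symbols in $I\cap\mathcal S$ with $\mu_j<\gamma^2$.* The total is at most $|\mathcal S\cap I|^2\gamma^4\le16\beta^2$.
- *Symbols in $I\setminus\mathcal S$ with $\mu_j<\gamma^2$.* Here $\mu_j\ge\gamma>1$. Bernstein's inequality gives
$$\mathbb P(D_j\ge3\gamma)\le e^{-9\gamma^2/(4\mu_j+2\gamma)}\le e^{-\gamma^2/\mu_j}.$$
The event $\hat\mu_j>9\gamma^2$ requires $L_j>h:=9K\gamma^2m/n$, and $h$ is at least nine times the mean of $L_j$. So its probability is at most $(e/9)^h\le e^{-\gamma^2/\mu_j}$, and on it $\omega(\hat\mu_j)\le\omega(\mu_j)$. By (3) and the independence of $D_j$ and $L_j$, each such symbol contributes at most $8\mu_j^2\omega(\mu_j)^2e^{-\gamma^2/\mu_j}$. The total is $O(\beta^2)$ by Lemma 2. ∎

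Put $k_j=\lceil K\nu_j/2\rceil$ and partition $\mathcal S$ into
$$\mathcal S_0=\{j:g_j\le K\gamma\},\qquad\mathcal S_1=\{j\notin\mathcal S_0:\nu_j\ge1,\ k_j\ge k_*\},\qquad\mathcal S_2=\mathcal S\setminus(\mathcal S_0\cup\mathcal S_1).$$
If $j\in\mathcal S_2$, then $\mu_j>K\gamma$, and either $\nu_j<1$ or $k_0\le k_j<k_*$. The next lemma says that the collision tests cover these symbols. Define
$$W_j'=\sum_{k\ge0}\frac{8^{-k}\,\mathbb P(L_j=k)}{\sqrt{1+\Psi_k'}}.$$

**Lemma 4.** *For $j\in\mathcal S_2$, we have $W_j'\ge e^{-K}\max\{1,\nu_j\}^2\,W_j$.*

*Proof.* Let $W_{jk}$ and $W_{jk}'$ be the $k$-th terms of the two series. Since $\Psi_k'\le K^k\Psi_k$,
$$W_{jk}'\ge e^{-K\nu_j}(\sqrt K/8)^k\,W_{jk}.\tag{4}$$
This proves the lemma when $\nu_j<1$.

Now let $\nu_j\ge1$ and $\ell=k_j$, so that $\ell\le K\nu_j\le2\ell$ and $\ell\ge K/2$. For $k\ge\ell/2$, the factor in (4) is at least $e^{\ell}\ge\nu_j^2$. Hence
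$$\nu_j^2\sum_{k\ge\ell/2}W_{jk}\le W_j'.$$

We compare the remaining terms with $W_{j\ell}'$. Since $k_0\le\ell<k_*$, we have $\omega_\ell^2\Gamma_\ell>\beta^2$, and in particular $\Gamma_\ell>1$. On $I$ we have $\gamma^2/\mu_i\le\gamma\le\nu_j\le\ell/2$. So (3) and Lemma 2 give
$$\omega_\ell^2\sum_{i\in I}\mu_i^2\,\mathbb P(L_i=\ell)\le20e^{\ell/2}\beta^2\le20e^{\ell/2}\omega_\ell^2\Gamma_\ell.$$
Therefore $1+\Psi_\ell'\le e^\ell\Gamma_\ell$. Also $\mathbb P(L_j=\ell)\ge e^{-2\ell}$. Together,
$$W_{j\ell}'\ge e^{-5\ell}\,\Gamma_\ell^{-1/2}.$$

For $i\in O$ we have $\nu_i/\nu_j\le1/K$. Thus, for $k<\ell/2$,
$$\mathbb P(L_i=\ell)\le(2e\nu_i/\nu_j)^\ell\le(2e/\sqrt K)^\ell(\nu_i/\nu_j)^k\le e^{-16\ell}(\nu_i/\nu_j)^k.$$
Multiply by $\mu_i^2$ and sum over $O$. This gives $\Psi_k\ge e^{16\ell-\nu_j}\,\Gamma_\ell\,\nu_j^k/k!$, and so $W_{jk}\le e^{\nu_j-8\ell}\,\Gamma_\ell^{-1/2}$. Consequently,
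$$\nu_j^2\sum_{k<\ell/2}W_{jk}\le\nu_j^2\,\ell\,e^{\nu_j-8\ell}\,\Gamma_\ell^{-1/2}\le e^{-5\ell}\,\Gamma_\ell^{-1/2}\le W_j'.$$
Adding the two ranges gives $\nu_j^2W_j\le2W_j'$. ∎

*Proof of Theorem 2(a).* By Lemma 2, $\sum_{\mathcal S_0}g_j\le4(K+1)R\le CR/4$. So one of the following cases holds.

*Case 1: $\sum_{\mathcal S_1}g_j\ge CR/8$.* For $j\in\mathcal S_1$, let
$$E_j=\{K\nu_j/2\le L_j\le2K\nu_j,\ F_j=1\}.$$
The condition on $L_j$ fails with probability at most $4/K$. If $\mu_j>18\gamma^2$, that condition implies $F_j=1$. Otherwise $D_j$ has mean $g_j>K\gamma$ and variance at most $36\gamma^2$, so $\mathbb P(F_j=0)\le36/(K-3)^2$. In both cases $\mathbb P(E_j^c)\le\delta$.

On $E_j\cap\{\hat k\le k_*\}$, symbol $j$ has weight at least $\omega(\mu_j)/2$. Apply Markov's inequality to $\sum_{\mathcal S_1}\omega(\mu_j)g_j^2\mathbf 1_{E_j^c}$, then Lemma 3, the Cauchy–Schwarz inequality and Lemma 2. With probability $1-O(\delta)$,
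$$S(w^{(\hat k)})\ge\frac14\sum_{j\in\mathcal S_1}\omega(\mu_j)g_j^2\ge\frac{(CR/8)^2}{16\sigma}=\frac{C^2\beta}{1024}.$$
By (2) and Lemma 1(ii), the weighted test rejects with probability $1-O(\delta)$.

*Case 2: $\sum_{\mathcal S_2}g_j\ge CR/8$.* Since $n\varepsilon_2\le R$, rescaling $g$ in the definition of $\varepsilon_2$ shows that $\sum_{\mathcal S_2}W_jg_j^2\ge(C/8)^2$. Since $g_j\le\nu_j$, Lemma 4 gives
$$\sum_jW_j'\min\{g_j,1\}^2\ge e^{-K}(C/8)^2=:2C'.$$
Because $\sum_k2^{-k}=2$, there is some $k$ with
$$M_k:=\sum_j\mathbb P(L_j=k)\min\{g_j,1\}^2\ge C'\,4^k\sqrt{1+\Psi_k'}.$$

Consider the collision test of this order. Its $S$ dominates a sum of independent $[0,1]$-valued variables with mean $M_k$, so $S\ge M_k/2$ with probability at least $1-4/M_k$. Its $V$ and $\hat V$ have mean $\Psi_k'$, so both are at most $\Psi_k'/\delta$ with probability at least $1-2\delta$. On these events its threshold is at most $2\delta^{-2}4^k\sqrt{1+\Psi_k'}\le S/2$. By Lemma 1(ii), it rejects with probability $1-O(\delta)$. ∎

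*Proof of Theorem 1(a).* When $q$ is known, a second sample of any size can be simulated. Since $\Psi_k\le n^2$, we have $W_j\ge e^{\nu_j}/\sqrt{1+n^2}$, so $\varepsilon_2\to0$ as $m\to\infty$. The definition of $Q$ shows that $\varepsilon_1(q,n/C,s)\le\sqrt C\,\varepsilon_1(q,n,s)$. Apply Theorem 2(a) with $n/C$ in place of $n$ and with $m$ large, and then enlarge $C$. ∎

### 4.2 Lower Bound for Theorem 1

Let $h(x)=x^{-2}e^{-x}$. For a set $B$ of symbols, put $H(B,\gamma)=\sum_{j\in B}h(\gamma^2/\mu_j)$.

**Lemma 5.** *Let $B_i,B_i'$, for $1\le i\le J$, be pairwise disjoint nonempty sets, where $2J\le s$. Suppose that $\mu_j\ge\gamma_i>0$ on $B_i\cup B_i'$, and that*
$$\sum_i\Big[\frac1{H(B_i,\gamma_i)}+\frac1{H(B_i',\gamma_i)}\Big]\le8.$$
*Then $\mathcal R_n\big(q,s,2c\sum_i\gamma_i/n\big)\ge1-O(c^2)$ for $0<c\le\frac12$.*

*Proof.* Independently from each of $B_i$ and $B_i'$, choose a symbol $j$ with probability proportional to $h(\gamma_i^2/\mu_j)$. Move mass $c\gamma_i/n$ between the two chosen symbols, in a uniformly random direction. The resulting $p$ belongs to the alternative.

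Let $\Delta$ and $\tilde\Delta$ be independent draws of $n(p-q)$. The second moment of the integrated likelihood ratio is
$$\mathbb E\exp\Big(\sum_j\Delta_j\tilde\Delta_j/\mu_j\Big)=\prod_i\mathbb E\cosh(a_i+a_i').$$
Here $a_i=c^2\gamma_i^2/\mu_j$ if both draws choose the same $j\in B_i$, and $a_i=0$ otherwise. The variable $a_i'$ is defined in the same way from $B_i'$.

We have $\cosh(a+a')\le\frac12(\cosh2a+\cosh2a')$ and $\cosh(2c^2x)-1\le2c^4/h(x)$. The second inequality gives $\mathbb E\cosh2a_i\le1+2c^4/H(B_i,\gamma_i)$. The second moment is therefore at most $e^{8c^4}$, so the total variation distance is $O(c^2)$. ∎

*Proof of Theorem 1(b).* Let $R=n\varepsilon_1/2$, so that $Q(R/n)>1$. By Lemma 5, it suffices to find admissible sets with $\sum_i\gamma_i\ge R/12$.

*Case 1: the terms with $j\le s$ contribute at least $\frac12$ to $Q$.* Put $b_j=\min\{\mu_j,(\mu_j^2/R)^{1/3}\}$, so that $\sum_{j\le s}b_j\ge R/2$. By (A), either $b_1\le2b_2$ or $b_1\le R/4$. Hence $\sum_{j=2}^sb_j\ge R/6$.

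Keep the even or the odd indices in $\{2,\dots,s\}$, whichever have the larger sum, and discard those with $b_j=0$. Choose $0<\gamma_j\le b_j$ on them with $\sum_j\gamma_j=R/12$, and pair $\{j-1\}$ with $\{j\}$. Then $\gamma_j^4/\mu_j^2\le\gamma_j/R\le1$. So both reciprocals for this pair are at most $e\gamma_j/R$, and Lemma 5 applies.

*Case 2: the terms with $j>s$ contribute at least $\frac12$ to $Q$.* Put $\gamma=R/s$ and $h_j=h(\gamma^2/\mu_j)$. Then
$$\sum_{j>s:\,\mu_j\ge\gamma}h_j\ge s^2/2.$$
If $h_{s+1}\ge s/8$, then each of $\{1\},\dots,\{s\}$ has $H\ge s/8$. Otherwise all terms of the sum are below $s/8$, and we can greedily form $s$ disjoint sets with $s/8\le H<s/4$. In either case, use $\lfloor s/2\rfloor$ pairs of these sets with $\gamma_i=\gamma$. Then $\sum_i\gamma_i\ge R/3$. ∎

### 4.3 Lower Bound for Theorem 2

Revealing $q$ and enlarging the samples can only lower the risk. So the claim about $\varepsilon_1$ follows from Theorem 1(b), and it remains to treat $\varepsilon_2$.

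Given a test, let $\varphi$ be its average over all relabelings of $[d]$. Then $\varphi$ is a symmetric $[0,1]$-valued function of the $d$ points $(X_j,Y_j)$. For any prior on $\mathcal P(q,s,\varepsilon)$, the risk of the test is at least
$$1-\big|\mathbb E_{p\sim\text{prior}}\mathbb E_{p,q}\varphi-\mathbb E_{q,q}\varphi\big|.\tag{5}$$
We use the following lemma, which is proved in the Appendix.

**Lemma 6** (Smoothing). *Let $\xi_1,\dots,\xi_M$ be independent elements of a countable set, and let $\varphi$ be a symmetric $[0,1]$-valued function of $M+1$ points. For $z\ne z'$, put $c=\sum_i\min\{\mathbb P(\xi_i=z),\mathbb P(\xi_i=z')\}$. Then*
$$|\mathbb E\varphi(z,\xi)-\mathbb E\varphi(z',\xi)|\le\sqrt{2/(1+c)}.$$

Put $\kappa=1/C\le1/54$, so that the sample sizes are $\kappa n$ and $\kappa m$. Fix two symbols $j$ and $j'$. Suppose that every other $X_i$ has mean $\lambda_i\in[\kappa\mu_i/2,3\kappa\mu_i/2]$. Let $G(z,z')$ be the expectation of $\varphi$ when the points of $j$ and $j'$ are set to $z$ and $z'$. Let $\nabla_1$ and $\nabla_2$ be the forward differences in the $X$-coordinates of $z$ and $z'$.

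**Lemma 7.** *There is a function $\chi$ such that $|\nabla_1G((x,y),z')|$ and $|\nabla_1G((x+1,y),z')|$ are at most $\chi(x,y)$ for all $x,y,z'$. For each symbol $i$, it satisfies*
$$\mathbb E\chi(X,Y)\le7W_i/\kappa$$
*whenever $X$ and $Y$ are independent Poisson variables with means at most $2\kappa\mu_i$ and $\kappa\nu_i$.*

*Proof.* Let $k=x+y$. The $\mathrm{Pois}(\lambda)$ probabilities of $x$, $x+1$ and $x+2$ are all at least $e^{-3\lambda}\lambda^{x+2}/(x+2)!$. So each $i\ne j,j'$ takes each of the values $(x,y)$, $(x+1,y)$ and $(x+2,y)$ with probability at least
$$c_i=e^{-\nu_i}\frac{(\kappa\mu_i/2)^{x+2}(\kappa\nu_i)^y}{(x+2)!\,y!}.$$
Since $(x+2)!\,y!\le(k+2)!\le2\cdot3^kk!$, we have
$$\sum_{i=1}^dc_i\ge\vartheta\Psi_k,\qquad\text{where}\quad\vartheta=\frac{\kappa^2}8\Big(\frac\kappa6\Big)^k\Big(\frac nm\Big)^x\le1.$$
Every $c_i$ is at most $1$, so $1+\sum_{i\ne j,j'}c_i\ge\vartheta(1+\Psi_k)/3$. By Lemma 6 we may take
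$$\chi(x,y)=\frac7\kappa\Big(\frac6\kappa\Big)^{k/2}\Big(\frac mn\Big)^{x/2}\frac1{\sqrt{1+\Psi_k}}.$$
Finally, $\mathbb P(X=x,Y=y)\le(2\kappa\mu_i)^x(\kappa\nu_i)^y/(x!\,y!)$. The binomial theorem gives
$$\mathbb E\chi(X,Y)\le\frac7\kappa\sum_k\frac{(54\kappa)^{k/2}\nu_i^k}{k!\sqrt{1+\Psi_k}}\le\frac{7W_i}\kappa.\qquad∎$$

Let $f(t)$ be the expectation of $\varphi$ when $X_j$ and $X_{j'}$ have means $\kappa(\mu_j-t)$ and $\kappa(\mu_{j'}+t)$. Differentiating the Poisson probabilities gives
$$f'=\kappa\,\mathbb E(\nabla_2-\nabla_1)G,\qquad f''=\kappa^2\,\mathbb E(\nabla_2-\nabla_1)^2G.$$
By Lemma 7 and symmetry, $|(\nabla_2-\nabla_1)^2G(z,z')|\le4\chi(z)+4\chi(z')$. Hence, for $0\le t\le\min\{\mu_j,\mu_{j'}\}/2$,
$$\Big|\frac{f(t)+f(-t)}2-f(0)\Big|\le14\kappa t^2(W_j+W_{j'}).\tag{6}$$

*Proof of Theorem 2(b).* Let $(\gamma_j)$ attain the maximum defining $\varepsilon_2$. In each case below we find alternatives at distance at least $\kappa\varepsilon_2$ that force the risk to be $1-O(\kappa)$.

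*Case 1: $\max_j\gamma_j\le n\varepsilon_2/2$.* Sort the support of $\gamma$ by decreasing $\gamma_j$ and pair consecutive symbols. In each pair $(j,j')$, move mass $\min\{\gamma_j,\gamma_{j'}\}/(2n)$ in an independent, uniformly random direction. Then $\|p-q\|_0\le s$ and $\|p-q\|_1\ge\varepsilon_2/4$.

Introduce the pairs one at a time. At each step apply (6), conditionally on the directions in the earlier pairs. The total change in $\mathbb E\varphi$ is at most $4\kappa\sum_jW_j\gamma_j^2\le4\kappa$.

*Case 2: some $\gamma=\gamma_j$ exceeds $n\varepsilon_2/2$.* There are three subcases.

- If $\gamma<2$, move mass $\gamma/(2n)$ from $j$ to any other symbol. The law of the data changes by at most $2\kappa$ in total variation.
- If $\gamma\ge2$ and $q_{j'}\le q_j$ for some $j'\ne j$, move mass $\kappa\gamma/n$ from $j$ to $j'$. Lemma 7 with $i=j$ applies to both symbols and gives $|f'|\le14W_j$ along the way. The change in $\mathbb E\varphi$ is at most $14\kappa\gamma W_j\le14\kappa$.
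- Otherwise $\mu_i\ge\gamma\ge2$ for all $i$. From $W_j\gamma^2\le1$ we get
$$16\le\gamma^4\le1+\Psi_0\le1+3de^{-\gamma/2},$$
so $d\ge5e^{\gamma/2}$. Since $h(x)\ge e^{-3x}$, any two disjoint sets of size $\lfloor d/2\rfloor$ have $H(\cdot,\gamma/4)\ge2$. Apply Lemma 5 to this pair of sets with $c=4\kappa$. ∎

### 4.4 Proof of Theorem 3

For $r'>0$, write
$$t=\frac{r'}2\log N,\qquad\Phi(\theta)=1-\alpha-\theta+\frac{r'}2(2^\theta-1).$$
If $r'>\rho(\alpha)$, then $\Phi>0$ on $[0,\frac12]$. If $r'<\rho(\alpha)$, then $\Phi(\theta)<0$ for some $\theta\in(0,\frac12]$. Also $\rho(\alpha)<2/\log2$, because $2^\theta-1\ge\theta\log2$.

#### 4.4.1 Upper bound

As in [11], let $\pi_j$ be the two-sided binomial $p$-value of $X_j$ given $X_j+Y_j$. Let $H_2$ be the binary entropy in bits. The Chernoff bound and the inequality $H_2(x)\le2\sqrt{x(1-x)}$ (see [14]) give
$$\pi_j\le2\cdot2^{-(\sqrt{X_j}-\sqrt{Y_j})^2}.\tag{7}$$
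For $u\in\{2^{-i}:1\le i\le\log_2N\}$, set
$$HC(u)=\sum_j\big[\mathbf 1\{\pi_j\le u\}-\mathbb P_{H_0}(\pi_j\le u\mid X_j+Y_j)\big].$$
We reject if $\min_j\pi_j\le N^{-2}$, or if $HC(u)>\sqrt{Nu}\,\log N$ for some $u$ in the grid.

Under the null, $\mathbb P(\pi_j\le u\mid X_j+Y_j)\le u\,\mathbf 1\{X_j+Y_j\ge1\}$, and the expected number of observed symbols is at most $2N$. So $HC(u)$ has mean zero and variance at most $2Nu$. The Type I error is therefore $O(1/\log N)$.

Under the alternative, let $\mathcal S$ be the support of $p-q$ and $t_j=n(\sqrt{p_j}-\sqrt{q_j})^2$. A Poisson variable $X$ with mean $\lambda$ satisfies $\mathbb E(\sqrt X-\sqrt\lambda)^2\le1$. So if some $t_j\ge9\log N$, then $\pi_j\le N^{-2}$ with probability tending to one, by (7).

Assume this is not the case, and fix $r'$ with $\rho(\alpha)<r'<\min\{r,2/\log2\}$. Then at least $(r-r')s/18$ symbols have $t_j\ge t$. Let $\theta$ minimize $\Phi$ on $[0,\frac12]$, and put
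$$c=2^\theta,\qquad v=\frac{r'}2\,c\log2.$$
Since $\Phi'(\theta)=v-1$ and $\Phi'(0)<0$, either $v=1$, or $\theta=\frac12$ and $v<1$. In both cases $\theta(1-v)=(1-v)/2$.

Take a symbol with $t_j\ge t$. By symmetry, assume that $X_j$ and $Y_j$ have means $a>b$, so that $\sqrt a\ge\sqrt b+\sqrt t$. Put $y=(\sqrt c-1)\sqrt t$ and $x=(\sqrt a+y)^2$. The Kullback–Leibler divergence of $\mathrm{Pois}(x)$ from $\mathrm{Pois}(a)$ equals
$$\int_0^y4(\sqrt a+z)\log(1+z/\sqrt a)\,dz.$$
This is decreasing in $a$. Since $a\ge t$, it is at most $t(c\log c-c+1)$. A change of measure to $\mathrm{Pois}(x)$ gives
$$\mathbb P(|X_j-x|\le2\sqrt x)\ge\tfrac34\exp\big\{-t(c\log c-c+1)-2\sqrt x\log(x/a)\big\}.$$
Here $\sqrt x\log(x/a)\le2y\sqrt c=O(\sqrt{\log N})$, uniformly in $a$.

Independently, $\sqrt{Y_j}\le\sqrt b+2$ with probability at least $\frac34$. On the two events, $\sqrt{X_j}-\sqrt{Y_j}\ge\sqrt{ct}-4$. By (7), we then have $\pi_j\le u$ for a grid point $u=N^{-v+o(1)}$ that does not depend on $j$. Hence
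$$\Lambda:=\sum_{j\in\mathcal S}\mathbb P(\pi_j\le u)\ge N^{\Phi(\theta)+\theta(1-v)-o(1)}=N^{\Phi(\theta)-o(1)}\sqrt{Nu}.$$
Moreover, $\mathbb EHC(u)\ge\Lambda-su$ and $\operatorname{Var}HC(u)\le2Nu+\Lambda+su^2$. Since $su\le\sqrt{Nu}$ and $\Phi(\theta)>0$, Chebyshev's inequality shows that the Type II error tends to zero uniformly over the alternative. ∎

#### 4.4.2 Lower bound

Fix $r<r'<\rho(\alpha)$, and choose $\theta\in(0,\frac12]$ with $\Phi(\theta)<0$. Put $\ell=\lceil\log_2N\rceil$ and $M=\lfloor N/\log^3N\rfloor$.

For each $k\in\{1,\dots,\ell\}$, let $q$ give mass $k/(2n)$ to each of $M$ symbols. These symbols are $o(d)$ in number and have total mass $o(1)$. Put the remaining mass on one further symbol, the reservoir. Obtain $p$ by moving mass $t/n$ from the reservoir to each of $s-1$ symbols of zero mass. For large $N$, the pair $(p,q)$ and all its relabelings belong to $H_1$ in (1). By the argument giving (5), it suffices to show that $\mathbb E_{p,q}\varphi-\mathbb E_{q,q}\varphi\to0$ uniformly over symmetric $\varphi$.

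The change at the reservoir costs $O(st/\sqrt n)=o(1)$ in total variation, because $\alpha>\frac12$.

Each of the other $s-1$ changes replaces the point $(0,0)$ by $(X,0)$, where $X\sim\mathrm{Pois}(t)$. A symbol of mass $k/(2n)$ produces $(k,0)$ with probability
$$e^{-k}\frac{(k/2)^k}{k!}\ge\frac{2^{-k}}{e\sqrt k},$$
and produces $(k-1,0)$ with twice that probability. Apply Lemma 6 along the path $(0,0),(1,0),\dots,(x,0)$. For $x\le\ell$, replacing $(0,0)$ by $(x,0)$ changes $\mathbb E\varphi$ by at most
$$\sum_{k=1}^x\Big(\frac{2e\sqrt\ell\,2^k}M\Big)^{1/2}\le N^{o(1)}\Big(\frac{2^x}N\Big)^{1/2}.$$
The change is also at most $1$. So for every $x\ge0$ it is at most $N^{o(1)}(2^x/N)^\theta$.

Average over $X$ and sum over the $s-1$ replacements. The total change is at most
$$s\,N^{-\theta+o(1)}e^{t(2^\theta-1)}\le N^{\Phi(\theta)+o(1)}\to0.\qquad∎$$

## Appendix A. Technical Lemmas

*Proof of Lemma 6.* Let $c_i$ be the $i$-th term of $c$. Generate $\xi_i$ as follows. With probability $2c_i$, declare $i$ free and draw $\xi_i$ uniformly from $\{z,z'\}$. Otherwise draw it from the residual law.

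Condition on the set of free indices, of size $F$, and on all the other values. By symmetry, $\varphi$ depends only on the number of copies of $z$ among the free points and the added point. This number is $\mathrm{Bin}(F,\frac12)+1$ in one case and $\mathrm{Bin}(F,\frac12)$ in the other. The total variation distance between these laws is the largest binomial probability, which is at most $(F+1)^{-1/2}$. Finally,
$$\mathbb E\frac1{F+1}=\int_0^1\mathbb Ex^F\,dx\le\int_0^1e^{-2c(1-x)}\,dx\le\frac2{1+c},$$
and Jensen's inequality completes the proof. ∎

*Proof of Corollary 1.* Call the $s$ symbols of mass $\zeta/s$ heavy. The other symbols have mass between $1/(2d)$ and $2/d$, and $s/d=o(\zeta)$. Condition (A) holds because $q_1=q_2$.

If $n\le\sqrt s/\zeta$, the heavy symbols alone give $Q(\zeta/2)>1$. If $n\ge\lambda\sqrt s/\zeta$ with $\lambda$ fixed, then only heavy symbols enter $Q(\zeta/\sqrt\lambda)$ for large $d$, and their second entries sum to at most $1$. Theorem 1 now gives the claim for identity testing.

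For closeness testing, the first entry in $n_*$ increases in $\ell$ and the second decreases, and they cross at $\ell=1/(1-a)$. So the minimizing $\ell$ is bounded in terms of $a$, and $\sqrt s/\zeta\le n_*=o(s/\zeta)$. Take $m=n=\lambda n_*$ with $\lambda$ fixed, and put $\nu=n\zeta/s=o(1)$. For a heavy symbol $j$,
$$s\nu^2W_j=\sum_{\ell\ge2}\frac{s\nu^\ell}{(\ell-2)!\sqrt{1+\Psi_{\ell-2}}},$$
where
$$\frac d{2e}\Big(\frac n{2d}\Big)^\ell\le(\ell-2)!\,\Psi_{\ell-2}\le s\nu^\ell+d\Big(\frac{2n}d\Big)^\ell.$$
The two entries in the definition of $n_*$ are the values of $n$ at which $s\nu^\ell=1$ and $s\nu^\ell=\sqrt{d(n/d)^\ell}$, respectively.

If $\lambda$ is small, the $\ell$-th term of the series is at most $\max\{\lambda^\ell,\sqrt{2e}\,(2\lambda)^{\ell/2}\}$. Then $s\nu^2W_j\le1$, so taking $\gamma_j=\nu$ on the heavy symbols is feasible, and $\varepsilon_2\ge\zeta$.

If $\lambda$ is large, the term with the minimizing $\ell$ is $\gtrsim_a\lambda$. The Cauchy–Schwarz inequality on the heavy symbols then gives $\varepsilon_2\lesssim_a\zeta/\sqrt\lambda+s/d$. Also $\varepsilon_1\le\zeta/\sqrt\lambda$, as shown above. Theorem 2 completes the proof. ∎
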